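\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\MM}{\mathcal{M}_{\Q}}
\newcommand{\GG}{\mathcal{G}_{\Q}}
\newcommand{\Stab}[1]{\mathcal{G}_{(#1)}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Tpw}{\mathcal{T}_{pw}}
\newcommand{\set}[2]{\left\{#1:#2\right\}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\End}{End}

\title{The increasing functions on the rational numbers have a unique
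  Polish topology: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Pinsker and Schindler proved that pointwise convergence is the only
  Polish topology on the increasing functions on the rational numbers
  for which composition is continuous. We give a proof of about two
  pages. It shows that the generic surjections are dense in any such
  topology, and it uses only Cantor's isomorphism theorem, Baire's
  theorem and the open mapping theorem for Polish groups.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The result}

Let $\MM$ be the monoid, under composition, of all maps
$s\colon\Q\to\Q$ such that $x\leq y$ implies $s(x)\leq s(y)$. Viewing
$\Q$ as a discrete space and $\MM$ as a closed subset of $\Q^{\Q}$,
one obtains the \emph{pointwise topology} $\Tpw$. This topology is
\emph{Polish}, i.e.~second countable and completely metrisable. It is
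also a \emph{semigroup topology}, i.e.~it makes composition jointly
continuous. Do these two properties characterise it? Pinsker and
Schindler showed that they do, and our purpose is to give a short proof
of their theorem.

\begin{theoremalph}[\cite{PS}]\label{thm:A}
  Every Polish semigroup topology on $\MM$ is equal to $\Tpw$.
\end{theoremalph}

They also observed that completeness can be weakened to the
\emph{Baire} condition that countable intersections of dense open sets
be dense. Our argument gives this version too, once the open mapping
theorem is replaced by a theorem of Rosendal and Solecki.

\begin{theoremalph}[\cite{PS}]\label{thm:B}
  Every second countable, metrisable and Baire semigroup topology on
  $\MM$ is equal to $\Tpw$.
\end{theoremalph}

\subsection{Context}

Theorem~\ref{thm:A} is one of a number of results recovering the
topology of a transformation monoid from its multiplication; Marimon
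and Pinsker survey them in~\cite{MP}. Uniqueness of the Polish
semigroup topology holds for the monoid of all self-maps of a countable
set~\cite{EJMMMP} and for the endomorphism monoid of the random
graph~\cite{EJMPP}. Among linear orders it is by no means the rule:
Bardyla and Elliott~\cite{BE} found infinitely many such topologies on
both $\End(\mathbb{N},\leq)$ and $\End(\mathbb{Z},\leq)$.

\subsection{Known technique}

Let $\TT$ be a Polish semigroup topology on $\MM$. The inclusion
$\Tpw\subseteq\TT$ is easy and goes back to~\cite{EJMMMP,EJMPP}. For
inclusions in the other direction, the usual tool is
Property~\textbf{X} from~\cite{EJMMMP}. It parametrises a whole
neighbourhood of a given map by products $fag$, where $f,g$ are fixed
and $a$ runs through automorphisms. Pinsker and Schindler showed that
this is impossible in $(\MM,\Tpw)$. They therefore introduce a finer,
\emph{rich} topology, in which neighbourhoods can be parametrised by
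longer products involving two automorphisms. Together with automatic
continuity for the automorphism group~\cite{RS}, this confines $\TT$ to
the rich topology, and five further reductions lead from there to
$\Tpw$. We know of no other proof in the literature.

\subsection{The proof}

Since $\TT$ is regular, it is enough to parametrise a $\TT$-dense part
of a neighbourhood. We use the \emph{generic surjections}, the
increasing surjections whose fibres have no endpoints. Two facts about
them give the theorem.
\begin{enumerate}[label=(\arabic*)]
\item Two generic surjections which agree on a finite set differ by an
  automorphism fixing that set pointwise.
\item The generic surjections are $\TT$-dense.
\end{enumerate}
The first is Cantor's theorem, applied in each fibre. For the second,
we factor an arbitrary map as $s=fg$, where $f$ takes a desired value
on an interval adjacent to the image of $g$. An automorphism $a$ close
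to the identity pushes a point of that image into the interval, so
$fag$ is close to $s$ and takes the desired value. Baire's theorem then
meets countably many such demands at once.

Several of these ideas are taken from~\cite{PS}. Generic surjections
are used throughout that paper, and they appear earlier as universal
homogeneous endomorphisms in work of Pech and Pech~\cite{PP}. The last
two reductions in~\cite[Subsections~5.3 and~5.4]{PS} prove the density
of the surjections using a fibre with an irrational endpoint and
Baire's theorem. They also pass to closures by regularity, and they
replace the left factor of $s\circ\id$ by a surjection. There, however,
these arguments depend on an explicit upper bound for $\TT$, which takes
most of the paper to obtain. Our contribution is to show that no such
bound is needed: (2) follows from the behaviour of $\TT$ on the
automorphism group alone, and (1) and (2) suffice. The rich topology,
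the generalisation of Property~\textbf{X} and the reductions are thus
all avoided, and Theorem~\ref{thm:A} no longer depends on~\cite{RS}.

Section~\ref{sec:prelim} collects the standard facts we need. In
Section~\ref{sec:strategy} we deduce Theorem~\ref{thm:A} from (1) and
(2), which are proved in Section~\ref{sec:generic}.
Section~\ref{sec:baire} treats Theorem~\ref{thm:B}.

\subsection{Related notions}

Dense sets and regularity are also combined by Bardyla and
Elliott~\cite{BE}, in their work on property~$\mathbb{XX}$. That
property forces every Borel homomorphism from a Polish semigroup to a
regular second countable topological semigroup to be continuous. It
therefore fails for $(\MM,\Tpw)$, which has a discontinuous Borel
homomorphism onto a discrete two-element monoid (see
Remark~\ref{rem:sharp}).

\section{Preliminaries and known facts}\label{sec:prelim}

\subsection{Orders and functions}

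Maps are composed from right to left, and $\id$ is the identity on
$\Q$. We write $\GG$ for the group of invertible elements of $\MM$,
i.e.~the automorphism group of $(\Q,\leq)$. For $s\in\MM$ and a finite
set $F\subseteq\Q$, put
\[
  [s]_{F}:=\set{t\in\MM}{t|_{F}=s|_{F}}
  \qquad\text{and}\qquad
  \Stab{F}:=\GG\cap[\id]_{F}.
\]
The sets $[s]_{F}$ form a basis of $\Tpw$-neighbourhoods of $s$.
Inequalities between sets, such as $L<R$, are meant to hold for all
their elements. The Back\&Forth method gives the following classical
fact, see e.g.~\cite{Hodges}.

\begin{theorem}[Cantor]\label{thm:cantor}
  Let $X$ and $Y$ be nonempty countable dense linear orders without
  endpoints. Then every strictly increasing map from a finite (possibly
  empty) subset of $X$ to $Y$ extends to an isomorphism $X\to Y$.
\end{theorem}

\subsection{Topologies}

Polish spaces are regular and Baire, and $(\GG,\Tpw)$ is a Polish
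group. We need one more textbook result, which is contained
in~\cite[Theorem~1.2.6]{BK}.

\begin{theorem}[Open mapping theorem]\label{thm:open}
  A continuous bijective homomorphism between Polish groups is a
  homeomorphism.
\end{theorem}

\subsection{Coarsest topology}

The next lemma is due to~\cite{EJMMMP,EJMPP}; we prove it as
in~\cite[Subsection~2.4]{PS}.

\begin{lemma}\label{lem:coarsest}
  Every Hausdorff semigroup topology $\TT$ on $\MM$ contains $\Tpw$.
\end{lemma}
\begin{proof}
  Let $c_{x}$ be the constant map with value $x$, and let
  $h_{y}(z):=\sgn(z-y)$. For $x,y\in\Q$, the map
  $t\mapsto h_{y}tc_{x}$ is $\TT$-continuous and takes values in the
  finite, hence discrete, subspace $\{c_{-1},c_{0},c_{1}\}$. So the
  preimage of $c_{0}$, which is $\set{t\in\MM}{t(x)=y}$, is $\TT$-open.
  These sets generate $\Tpw$.
\end{proof}

\subsection{The automorphism group}

On $\GG$, the reverse inclusion follows by a standard argument.

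\begin{lemma}\label{lem:group}
  Let $\TT$ be a Polish semigroup topology on $\MM$ and let
  $\id\in V\in\TT$. Then $\Stab{F}\subseteq V$ for some finite
  $F\subseteq\Q$.
\end{lemma}
\begin{proof}
  The set $H:=\set{(a,b)\in\MM\times\MM}{ab=ba=\id}$ is closed in
  $(\MM,\TT)^{2}$. With the continuous operations
  $(a,b)(a',b'):=(aa',b'b)$ and $(a,b)^{-1}:=(b,a)$, it is therefore a
  Polish group. The first projection $\pi\colon H\to(\GG,\Tpw)$ is a
  bijective homomorphism, and it is continuous by
  Lemma~\ref{lem:coarsest}. By Theorem~\ref{thm:open}, it is open.
  Hence $\GG\cap V=\pi\big(H\cap(V\times\MM)\big)$ is a neighbourhood
  of $\id$ in $(\GG,\Tpw)$.
\end{proof}

\section{Finest topology -- strategy and definitions}\label{sec:strategy}

\begin{definition}
  A map $f\in\MM$ is a \emph{generic surjection} if every fibre
  $f^{-1}\{q\}$, $q\in\Q$, is nonempty and has neither a least nor a
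  greatest element. We denote the set of generic surjections by
  $\Sigma$.
\end{definition}

The two facts announced in the introduction read as follows.

\begin{proposition}\label{prop:orbit}
  If $f\in\Sigma$ and $F\subseteq\Q$ is finite, then
  $\Sigma\cap[f]_{F}\subseteq f\,\Stab{F}$.
\end{proposition}

\begin{proposition}\label{prop:dense}
  The set $\Sigma$ is dense in every Polish semigroup topology on
  $\MM$.
\end{proposition}

We first show that they imply the theorem.

\begin{proof}[Proof (of Theorem~\ref{thm:A} given
  Propositions~\ref{prop:orbit} and~\ref{prop:dense})]
  Let $\TT$ be a Polish semigroup topology on $\MM$; all closures below
  refer to $\TT$. Lemma~\ref{lem:coarsest} gives $\Tpw\subseteq\TT$.
  For the converse, let $s\in O\in\TT$. We have to find a finite set
  $F$ with $[s]_{F}\subseteq O$.

  By regularity, there is $W\in\TT$ with
  $s\in W\subseteq\overline{W}\subseteq O$. Since $s\circ\id=s$, there
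  are $U,V\in\TT$ with $s\in U$, $\id\in V$ and $UV\subseteq W$. By
  Lemma~\ref{lem:group}, we have $\Stab{F}\subseteq V$ for some finite
  $F$. The nonempty $\TT$-open set $U\cap[s]_{F}$ contains some
  $f\in\Sigma$ by Proposition~\ref{prop:dense}. As $[f]_{F}=[s]_{F}$,
  Proposition~\ref{prop:orbit} yields
  \[
    \Sigma\cap[s]_{F}\subseteq f\,\Stab{F}\subseteq UV\subseteq W.
  \]
  Finally, $[s]_{F}$ is $\TT$-open and $\Sigma$ is $\TT$-dense, so
  \[
    [s]_{F}\subseteq\overline{\Sigma\cap[s]_{F}}
    \subseteq\overline{W}\subseteq O.\qedhere
  \]
\end{proof}

\section{The generic surjections form a dense orbit}\label{sec:generic}

\subsection{Proving Proposition~\ref{prop:orbit}}

\begin{proof}[Proof (of Proposition~\ref{prop:orbit})]
  Let $t\in\Sigma\cap[f]_{F}$. For each $q\in\Q$, the fibres
  $t^{-1}\{q\}$ and $f^{-1}\{q\}$ are nonempty convex subsets of $\Q$
  without endpoints, and they contain the same elements of $F$.
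  Theorem~\ref{thm:cantor} provides an isomorphism
  $a_{q}\colon t^{-1}\{q\}\to f^{-1}\{q\}$ fixing these elements. The
  fibres of either map partition $\Q$ and are ordered like the values
  $q$. Hence $a:=\bigcup_{q\in\Q}a_{q}$ belongs to $\Stab{F}$, and
  $t=fa$.
\end{proof}

\subsection{Proving Proposition~\ref{prop:dense}}

The following lemma allows us to add a value to a map without leaving a
given neighbourhood.

\begin{lemma}[Insertion Lemma]\label{lem:insertion}
  Let $\TT$ be a Polish semigroup topology on $\MM$, let
  $s\in O\in\TT$ and let $q\in\Q$. Suppose that $\Q=L\cup R$, where
  $L<R$ and $s(L)\leq q\leq s(R)$; one of $L$, $R$ may be empty.
  \begin{enumerate}[label=(\roman*)]
  \item\label{item:left} If $L$ is nonempty and has no greatest
    element, then $q\in t(L)$ for some $t\in O$.
  \item\label{item:right} If $R$ is nonempty and has no least element,
    then $q\in t(R)$ for some $t\in O$.
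  \end{enumerate}
\end{lemma}
\begin{proof}
  By symmetry, it suffices to prove~\ref{item:left}. Insert a new copy
  $K$ of $\Q$ between $L$ and $R$. The resulting order $L\cup K\cup R$,
  with $L<K<R$, is countable, dense and without endpoints, so there is
  an isomorphism $\theta\colon L\cup K\cup R\to\Q$. Define
  $f,g\colon\Q\to\Q$ by
  \[
    g:=\theta|_{L\cup R}
    \qquad\text{and}\qquad
    f(\theta(z)):=
    \begin{cases}
      s(z), & z\in L\cup R,\\
      q,    & z\in K.
    \end{cases}
  \]
  Then $f,g\in\MM$ and $fg=s$. The set $\set{u\in\MM}{fug\in O}$ is
  $\TT$-open and contains $\id$, so by Lemma~\ref{lem:group} it
  contains $\Stab{F}$ for some finite $F$.

  Since $L$ has no greatest and $K$ has no least element, we can pick
  $x\in L$ and $k\in K$ with
  \[
    F\cap\theta(L)<\theta(x)
    \qquad\text{and}\qquad
    \theta(k)<F\cap\theta(K).
  \]
  The interval $[\theta(x),\theta(k)]$ lies in $\theta(L\cup K)$ and is
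  thus disjoint from $F$. By Theorem~\ref{thm:cantor}, some
  $a\in\Stab{F}$ sends $\theta(x)$ to $\theta(k)$. Now $t:=fag$ belongs
  to $O$ and satisfies $t(x)=f(\theta(k))=q$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:dense})]
  Let $\TT$ be a Polish semigroup topology on $\MM$. The set $\Sigma$
  is the intersection, over all $q,x\in\Q$, of the sets
  \begin{align*}
    A_{q}&:=\set{t\in\MM}{q\in\Img(t)},\\
    B_{x}^{-}&:=\set{t\in\MM}{t(y)=t(x)\text{ for some }y<x},\\
    B_{x}^{+}&:=\set{t\in\MM}{t(y)=t(x)\text{ for some }y>x}.
  \end{align*}
  These are $\Tpw$-open, hence $\TT$-open by Lemma~\ref{lem:coarsest}.
  By Baire's theorem, it remains to show that each of them is
  $\TT$-dense. So let $s\in O\in\TT$.

  \emph{The set $A_{q}$ meets $O$.} We may assume $q\notin\Img(s)$.
  Then $L:=\set{y}{s(y)<q}$ and $R:=\set{y}{s(y)>q}$ cover $\Q$. If $L$
  is nonempty and has no greatest element, apply
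  Lemma~\ref{lem:insertion}\ref{item:left}. Otherwise, $R$ is either
  $\Q$ or of the form $\set{y}{y>\max L}$, and
  Lemma~\ref{lem:insertion}\ref{item:right} applies.

  \emph{The sets $B_{x}^{\pm}$ meet $O$.} Apply
  Lemma~\ref{lem:insertion}\ref{item:left} to the $\TT$-open set
  $O\cap[s]_{\{x\}}$, with $L:=\set{y}{y<x}$, $R:=\Q\setminus L$ and
  $q:=s(x)$. We obtain $t\in O$ and $y<x$ such that $t(y)=s(x)=t(x)$,
  so $t\in B_{x}^{-}$. The argument for $B_{x}^{+}$ is symmetric.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Baire topologies}\label{sec:baire}

For Theorem~\ref{thm:B}, we use the following result in place of the
open mapping theorem.

\begin{theorem}[Rosendal and Solecki~\cite{RS}]\label{thm:RS}
  Every homomorphism from $(\GG,\Tpw)$ to a second countable metrisable
  topological group is continuous.
\end{theorem}

\begin{proof}[Proof (of Theorem~\ref{thm:B})]
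  Let $\TT$ be a second countable, metrisable and Baire semigroup
  topology on $\MM$. The group $H$ in the proof of
  Lemma~\ref{lem:group} is then a second countable metrisable
  topological group. By Theorem~\ref{thm:RS}, the homomorphism
  $\pi^{-1}\colon(\GG,\Tpw)\to H$ is continuous. So $\pi$ is open, and
  the conclusion of Lemma~\ref{lem:group} holds for $\TT$. Apart from
  this conclusion, Sections~\ref{sec:strategy} and~\ref{sec:generic}
  use only that $\TT$ is a Hausdorff, regular and Baire semigroup
  topology. Hence $\TT=\Tpw$.
\end{proof}

\begin{remark}\label{rem:sharp}
  Neither regularity nor the Baire condition can be left out. We see
  this from a variant of the example in~\cite[Proposition~2.3]{PS},
  which is based on~\cite{BPP}. Let $N$ be the set of all $s\in\MM$
  whose image is unbounded above. With respect to $\Tpw$, it is a dense
  $G_{\delta}$ set with empty interior. Moreover, $st\in N$ if and only
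  if $s,t\in N$, so the indicator function of $N$ is a discontinuous
  Borel homomorphism onto the discrete monoid $(\{0,1\},\cdot)$.

  Declaring both $N$ and its complement open therefore refines $\Tpw$
  to a different semigroup topology, which is second countable and
  metrisable. Declaring only $N$ open also gives a semigroup topology
  different from $\Tpw$. This one is second countable and Hausdorff,
  and it is Baire because $N$ is a dense open Polish subspace.
\end{remark}

\begin{thebibliography}{EJMMMP}

\bibitem[BE26]{BE}
Serhii Bardyla and Luna Elliott.
\newblock Polish topologies on endomorphism monoids of linear orders.
\newblock Preprint arXiv:2605.26906, 2026.

\bibitem[BK96]{BK}
Howard Becker and Alexander~S. Kechris.
\newblock {\em The descriptive set theory of Polish group actions}.
\newblock London Mathematical Society Lecture Note Series 232,
Cambridge University Press, 1996.

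\bibitem[BPP17]{BPP}
Manuel Bodirsky, Michael Pinsker, and Andr\'as Pongr\'acz.
\newblock Reconstructing the topology of clones.
\newblock {\em Transactions of the American Mathematical Society},
369:3707--3740, 2017.

\bibitem[EJMMMP]{EJMMMP}
Luna Elliott, Julius Jonu\v{s}as, Zachary Mesyan, James~D. Mitchell,
Micha\l{} Morayne, and Yann P\'eresse.
\newblock Automatic continuity, unique Polish topologies, and Zariski
topologies on monoids and clones.
\newblock {\em Transactions of the American Mathematical Society}, 376,
2023. arXiv:1912.07029.

\bibitem[EJMPP]{EJMPP}
Luna Elliott, Julius Jonu\v{s}as, James~D. Mitchell, Yann P\'eresse,
and Michael Pinsker.
\newblock Polish topologies on endomorphism monoids of relational
structures.
\newblock {\em Advances in Mathematics}, 431:109214, 2023.

\bibitem[Hod97]{Hodges}
Wilfrid Hodges.
\newblock {\em A shorter model theory}.
\newblock Cambridge University Press, 1997.

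\bibitem[MP25]{MP}
Paolo Marimon and Michael Pinsker.
\newblock A guide to topological reconstruction on endomorphism monoids
and polymorphism clones.
\newblock Preprint arXiv:2512.01086, 2025.

\bibitem[PP13]{PP}
Christian Pech and Maja Pech.
\newblock Universal homomorphisms, universal structures, and the
polymorphism clones of homogeneous structures.
\newblock Preprint arXiv:1302.5692, 2013.

\bibitem[PS23]{PS}
Michael Pinsker and Clemens Schindler.
\newblock The semigroup of increasing functions on the rational numbers
has a unique Polish topology.
\newblock Preprint arXiv:2305.04921, 2023.

\bibitem[RS07]{RS}
Christian Rosendal and S\l{}awomir Solecki.
\newblock Automatic continuity of homomorphisms and fixed points on
metric compacta.
\newblock {\em Israel Journal of Mathematics}, 162:349--371, 2007.

\end{thebibliography}
\end{document}
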